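\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\rcp}{{\rm rcp}}
\newcommand{\spr}{{\rm spr}}
\newcommand{\Ad}{{\rm Ad}\,}
\newcommand{\ch}{{\rm ch}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\htop}{h_{\rm top}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}

\allowdisplaybreaks

\begin{document}

\title[Entropy and $K$-theory for noncommutative tori]{The entropy
conjecture for automorphisms of noncommutative tori}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every automorphism of class $C^{3d+2}$ of a noncommutative
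$d$-torus has Voiculescu-Brown entropy at least half the logarithm of the
spectral radius of its action on $K$-theory. This noncommutative form of
Shub's entropy conjecture holds for every deformation matrix, has the best
possible constant, and contains the theorem of Kerr and Li as its linear
case. For inner perturbations of noncommutative toral automorphisms, Dini
continuity of the perturbing unitary is enough. In contrast with classical
tori, some regularity is necessary: every hyperbolic toral automorphism of an
irrational rotation algebra has an inner perturbation with zero entropy.
\end{abstract}

\maketitle

\section{Introduction}

A real skew-symmetric $d\times d$ matrix $\Theta=(\theta_{jk})$ determines a
noncommutative torus $A_\Theta$, the universal $C^*$-algebra on unitaries
$u_1,\dots,u_d$ with $u_ju_k=e^{2\pi i\theta_{jk}}u_ku_j$. For $g\in\Z^d$ put
$u_g=u_1^{g_1}\cdots u_d^{g_d}$. The differentiable structure of $A_\Theta$
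comes from the action
$$ \gamma_t(u_g)=e^{i\langle t,g\rangle}u_g\qquad(t\in\R^d), $$
and we write $A_\Theta^k$ for the algebra of those $a$ for which
$t\mapsto\gamma_t(a)$ is $C^k$. We say that an automorphism $\beta$ is
{\it of class $C^k$} if $\beta^n(u_j)\in A_\Theta^k$ for all $n\geq1$ and all
$j$. This holds if $\beta$ preserves $A_\Theta^k$, and also if $\beta$ is a
diffeomorphism, meaning that $\beta(A_\Theta^\infty)=A_\Theta^\infty$.

The basic diffeomorphisms are the noncommutative toral automorphisms
$\alpha_{S,\Theta}:u_j\mapsto u_{Se_j}$, where $S\in GL(d,\Z)$ and
$S^t\Theta S-\Theta$ has integer entries. One can compose these with the
$\gamma_t$ and with inner automorphisms by smooth unitaries. For $d=2$ and
Diophantine $\theta_{12}$ this produces all diffeomorphisms \cite{Ell2}, but
for some irrational parameters there are others \cite{Kod}, and for
$\Theta=0$ one has all diffeomorphisms of $\T^d$.

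Let $h(S)=\sum_{|\lambda_i|>1}\log|\lambda_i|$, where the $\lambda_i$ are the
eigenvalues of $S$ with multiplicity. The Voiculescu-Brown entropy of a
noncommutative toral automorphism satisfies
$$ \tfrac12h(S)\leq ht(\alpha_{S,\Theta})\leq h(S). $$
The upper bound is due to Voiculescu \cite{Voi}, and the lower bound is the
main theorem of Kerr and Li \cite{KL}. Their proof uses an invariant copy of
$C(\T^d)$ in $A_\Theta\otimes A_{-\Theta}$. It depends on linearity, since
even a small inner perturbation destroys the invariance.

Classically the lower bound has nothing to do with linearity. Shub \cite{Shu}
conjectured that the topological entropy of a $C^1$ map of a compact manifold
is at least the logarithm of its spectral radius on homology. Yomdin
\cite{Yom} proved this for $C^\infty$ maps, and Misiurewicz and Przytycki
\cite{MP} proved it for all continuous maps of tori. On the noncommutative
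side, Lipschitz inner perturbations of $\alpha_{S,\Theta}$ were considered in
\cite{Ker} for a different, metric notion of entropy, and typical values of
$ht$ on classifiable algebras are studied in \cite{JN}. We know of no earlier
$K$-theoretic lower bound for $ht$ that covers nonlinear automorphisms of a
simple $A_\Theta$.

Our main result, proved in Section~\ref{S-smooth} by means of a criterion from
Section~\ref{S-words}, is that
\begin{equation}\label{E-main}
ht(\beta)\geq\tfrac12\log\spr(\beta_*)
\end{equation}
for every $\Theta$ and every automorphism $\beta$ of $A_\Theta$ of class
$C^{3d+2}$ (Theorem~\ref{T-main}). Here $\spr(\beta_*)$ is the spectral radius
on $K_*(A_\Theta)\otimes\C$. For $\beta=\alpha_{S,\Theta}$ the right side is
$\frac12h(S)$, and we recover the theorem of Kerr and Li. A short example
shows that $\frac12$ cannot be increased. In Section~\ref{S-Dini} we obtain
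\eqref{E-main} for $\Ad w\circ\alpha_{S,\Theta}$ assuming only that $w$ is
Dini continuous.

In view of \cite{MP} one would like to have \eqref{E-main} for all
automorphisms. We disprove this in Section~\ref{S-zero}. If $A_\Theta$ is
simple then every automorphism of $K_1(A_\Theta)$ is induced by an
automorphism with zero entropy, and for $d=2$ and hyperbolic $S$ one can even
find a unitary $w$ with $ht(\Ad w\circ\alpha_{S,\Theta})=0$. We do not
determine the least regularity needed for \eqref{E-main}, and in particular we
leave the class $C^1$ open.

Several ingredients have precedents. The use of the tensor product with the
opposite algebra comes from \cite{KL}. Lemma~\ref{L-vector} is a quantitative
version of Connes' construction of almost central Hilbert-Schmidt operators
\cite{Con1}, and Lemma~\ref{L-circles} adapts the interpolation idea behind
the multivariate Golden-Thompson inequality \cite{SBT}. Gram matrices of words
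like those in Proposition~\ref{P-crit} underlie the Alicki-Fannes entropy
\cite{AF}. Other sources are indicated where they are used.

\section{Voiculescu-Brown entropy and almost orthogonal words}\label{S-words}

All of our algebras are unital and nuclear, so by \cite[Prop.\ 1.4]{Br} we may
use the original definition from \cite{Voi}. For a finite set
$\Omega\subseteq A$ and $\delta>0$, let $\rcp(\Omega,\delta)$ be the least $k$
for which there are unital completely positive maps $\varphi:A\to M_k$ and
$\psi:M_k\to A$ with $\|\psi\varphi(a)-a\|<\delta$ for all $a\in\Omega$. (A
finite-dimensional $C^*$-algebra of rank $k$ is the range of a conditional
expectation on $M_k$, so full matrix algebras suffice.) Then
$$ ht(\beta)=\sup_{\Omega,\delta}\,\limsup_{n\to\infty}\frac1n\log
\rcp(\Omega\cup\beta\Omega\cup\dots\cup\beta^{n-1}\Omega,\delta). $$
We use the following facts from \cite{Voi,Br}. It is enough to take $\Omega$
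inside a given set with dense span. One has $ht(\beta^N)=N\,ht(\beta)$ for
$N\geq1$. Entropy does not increase under restriction to an invariant
subalgebra, is subadditive on tensor products, and agrees with topological
entropy $\htop$ on separable commutative algebras.

We write $\bar A\cong A^{\rm op}$ for the conjugate $C^*$-algebra. A tracial
state $\omega$ on $A$ gives a tracial state $\omega\otimes\bar\omega$ on
$A\otimes\bar A$. We write $\|a\|_\omega=\omega(a^*a)^{1/2}$, and in this
section $\|\cdot\|_2$ denotes the corresponding norm for
$\omega\otimes\bar\omega$.

\begin{lemma}\label{L-vector}
Let $\omega$ be a tracial state on $A$, let $\Omega$ be a finite set of
unitaries, let $0<\eps<\frac12$, and put $k=\rcp(\Omega,\eps^4/32)$. Then there
is a $\xi\in A\otimes\bar A$ such that $\|\xi\|_2=1$, $\|\xi\|\leq2k/\eps$, and
$\|(v\otimes\bar v)\xi-\xi\|_2\leq6\eps$ for all $v\in\Omega$.
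\end{lemma}

\begin{proof}
Put $\delta=\eps^4/32$ and take $\varphi,\psi$ as in the definition of $k$. Let
$[a_{ij}]$ be the square root of the positive matrix
$[\psi(e_{ij})]\in M_k(A)$, and index its entries by $s=(i,j)$. Since
$a_{ij}^*=a_{ji}$, we have
$$ \psi(m)=\sum_{s,t}(m\otimes1)_{st}\,a_sa_t^*\quad(m\in M_k),\qquad
\sum_sa_sa_s^*=\sum_sa_s^*a_s=1. $$
Define $w:\C^{k^2}\to L^2(A,\omega)$ by $we_s=a_s$. Its Hilbert-Schmidt norm is
one. Let $v\in\Omega$ act by left multiplication and put
$y=\varphi(v)\otimes1$. Then
$\langle wy,vw\rangle_{HS}=\omega(v^*\psi\varphi(v))$, so that
$\|vw-wy\|_{HS}\leq\sqrt{2\delta}$.

Put $\sigma=ww^*$. The trace norm of $v\sigma v^*-wyy^*w^*$ is at most
$2\sqrt{2\delta}$. The operator $\sigma-wyy^*w^*$ is positive and has the same
trace as this difference. Hence
$\|v\sigma v^*-\sigma\|_1\leq4\sqrt{2\delta}=\eps^2$, and the Powers-St\o rmer
inequality gives $\|v\sigma^{1/2}v^*-\sigma^{1/2}\|_{HS}\leq\eps$.

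A unitary change of basis in $\C^{k^2}$ replaces the $a_s$ by elements
$b_s\in A$ which are orthogonal in $L^2(A,\omega)$ and still satisfy
$\sum b_sb_s^*=\sum b_s^*b_s=1$. Identify $a\otimes\bar b$ with the operator
$\langle\,\cdot\,,b\rangle a$. Then $\|\cdot\|_2$ is the Hilbert-Schmidt norm,
conjugation by $v$ is left multiplication by $v\otimes\bar v$, and
$$ \sigma^{1/2}=\sum_{\|b_s\|_\omega\neq0}\|b_s\|_\omega^{-1}\,
b_s\otimes\bar b_s . $$
Let $\xi_0$ be the sum of the terms with $\|b_s\|_\omega\geq\eps/k$. Then
$\|\sigma^{1/2}-\xi_0\|_2\leq\eps$, so $\|\xi_0\|_2\geq\frac12$ and
$\|(v\otimes\bar v)\xi_0-\xi_0\|_2\leq3\eps$. By the Cauchy-Schwarz inequality,
$$ \|\xi_0\|\leq\frac k\eps\Big\|\sum b_sb_s^*\Big\|^{1/2}
\Big\|\sum b_s^*b_s\Big\|^{1/2}=\frac k\eps . $$
Take $\xi=\xi_0/\|\xi_0\|_2$.
\end{proof}

\begin{lemma}\label{L-circles}
Let $m_1,\dots,m_l$ be operators on a Hilbert space with $0\leq m_j\leq1$, let
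$\xi$ be a unit vector, and put $a=\sum_j\langle(1-m_j)\xi,\xi\rangle$. For
each $r\in(0,1)$ there is a $\zeta\in\C$ with $|\zeta|=r$ such that
$$ \Big\|\prod_{j=1}^l\big(m_j+\zeta(1-m_j)\big)\xi\Big\|\geq r^a . $$
\end{lemma}

\begin{proof}
The polynomial $G(\zeta)=\langle\prod_j(m_j+\zeta(1-m_j))\xi,\xi\rangle$ is
bounded by one on the unit disc, and $G(1)=1$, $G'(1)=a$. Let $M$ be its
maximum modulus on $|\zeta|=r$. For $r<t<1$ the three circles theorem gives
$|G(t)|\leq M^{\log t/\log r}$. Thus
$\log M\geq(\log r)\log|G(t)|/\log t$, and the right side tends to $a\log r$ as
$t\to1$.
\end{proof}

\begin{notation}\label{N-centre}
From now on $A=A_\Theta$, and $\tau$ is its canonical trace. Put
$\Gamma=\{g\in\Z^d:\Theta g\in\Z^d\}$. As $h$ runs over large cubes in $\Z^d$,
the averages of $u_h^*au_h$ converge in norm to $E(a)$, where $E(u_g)=u_g$ for
$g\in\Gamma$ and $E(u_g)=0$ otherwise. So the centre of $A$ is generated by the
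$u_g$ with $g\in\Gamma$. It has the form $C(X)$ for a torus $X$ (possibly a
point) with $H^1(X;\Z)=\Gamma$. The averaging also shows that $E$ is the only
tracial conditional expectation onto the centre, and so $E$ commutes with every
automorphism. For $x\in X$ put $\tau_x(a)=E(a)(x)$. Given an automorphism
$\beta$, let $f$ be the homeomorphism of $X$ with $\beta(z)=z\circ f$ for
$z\in C(X)$. Then $\tau_x\circ\beta=\tau_{f(x)}$.
\end{notation}

\begin{proposition}\label{P-crit}
Let $\beta$ be an automorphism of $A$, let $p\in\mathbb{N}$, and let
$\kappa\geq1$. Suppose that for every $\eps>0$ there are a set
$F\subseteq\Z^d$ with $|F|=p$ and a unital completely positive map
$\Psi:A\to A$ such that, with $D=F-F$,
\begin{enumerate}
\item[(i)] $\|\Psi(u_g)-u_g\|\leq\eps$ for all $g\in D$;
\item[(ii)] for all $n\geq1$ the words
$W_\bg=\Psi(u_{g_0})\,\beta(\Psi(u_{g_1}))\cdots
\beta^{n-1}(\Psi(u_{g_{n-1}}))$ satisfy
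$$ \Big\|\sum_{\bg\in D^n}c_\bg W_\bg\Big\|_{\tau_x}^2\leq
\kappa^n\sum_{\bg\in D^n}|c_\bg|^2\qquad(x\in X,\ c_\bg\in\C). $$
\end{enumerate}
Then $2\,ht(\beta)\geq\htop(f)+\log(p/\kappa)$.
\end{proposition}

\begin{proof}
Fix a metric on $X$, a number $s>0$, and a partition of $X$ into $q$ sets of
diameter less than $2s$. Let $r\in(0,1)$ and $\eps\in(0,\frac12)$, and take $F$
and $\Psi$ for this $\eps$.

The map $g\mapsto u_g\otimes\bar u_g$ is a group homomorphism. So for
$a=p^{-1}\sum_{g\in F}u_g\otimes\bar u_g$ we have
$a^*a=\sum_g\mu(g)u_g\otimes\bar u_g$, where $\mu$ is a probability measure on
$D$ with $\mu(g)\leq1/p$. Put $m=(\Psi\otimes\bar\Psi)(a^*a)$. Then
$0\leq m\leq1$ and $\|m-a^*a\|\leq2\eps$.

Let $z_i$ be the coordinate unitaries of $X$, and put
$c=\prod_i|\frac12(1+z_i\otimes\bar z_i)|^{2l}$. This is a convex combination
of elements $z\otimes\bar z$ with $z$ a central unitary. As a function on
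$X\times X$ it takes values in $[0,1]$. We choose $l$ so large that
$c(x,y)\leq r$ whenever ${\rm dist}(x,y)\geq s$. Let $\Omega$ consist of these
finitely many $z$ and the $u_g$ with $g\in D$.

Let $Y_n\subseteq X$ be an $(n,2s)$-separated set for $f$ of maximal
cardinality. Apply Lemma~\ref{L-vector} to
$\omega=|Y_n|^{-1}\sum_{x\in Y_n}\tau_x$ and $\bigcup_{j<n}\beta^j\Omega$,
obtaining $k_n$ and $\xi$. Let $m_j$ and $c_j$ be the images of $m$ and $c$
under $(\beta\otimes\bar\beta)^j$. For $0\leq j<n$ we have
$\langle(1-m_j)\xi,\xi\rangle\leq8\eps$ and
$\langle(1-c_j)\xi,\xi\rangle\leq6\eps$. By Lemma~\ref{L-circles} there is a
$\zeta$ with $|\zeta|=r$ for which
$$ P=\prod_{j=0}^{n-1}\big(m_j+\zeta(1-m_j)\big),\qquad
Q=\prod_{j=0}^{n-1}\big(c_j+\zeta(1-c_j)\big) $$
satisfy
\begin{equation}\label{E-lower}
r^{14\eps n}\leq\|PQ\xi\|_2\leq(2k_n/\eps)\|PQ\|_2 .
\end{equation}

We now bound $\|PQ\|_2$ from above. The function
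$\nu=\mu+\zeta(\delta_0-\mu)$ on $D$ has $\ell^2$-norm at most $p^{-1/2}+2r$,
and
$$ P=\sum_{\bg\in D^n}\nu(g_0)\cdots\nu(g_{n-1})\,W_\bg\otimes\bar W_\bg . $$
Let $x,y\in X$. Expand the second tensor factors in an orthonormal basis of
$L^2(\bar A,\bar\tau_y)$ and apply (ii) to each coordinate. Since
$\|W_\bg\|\leq1$, this gives
$$ (\tau_x\otimes\bar\tau_y)(P^*P)\leq\kappa^n(p^{-1/2}+2r)^{2n}. $$

The element $Q$ is central. Let $I(x,y)$ be the set of $j<n$ with
${\rm dist}(f^jx,f^jy)\geq s$. Then $|Q(x,y)|^2\leq(2r)^{|I(x,y)|}$. For fixed
$x$, a point $y\in Y_n$ is determined by $I(x,y)$ together with the members of
the partition that contain $f^jy$ for $j\in I(x,y)$. Hence
$\sum_{y\in Y_n}|Q(x,y)|^2\leq(1+2rq)^n$, and so
$$ \|PQ\|_2^2\leq|Y_n|^{-1}\big[\kappa(p^{-1/2}+2r)^2(1+2rq)\big]^n . $$
Combining this with \eqref{E-lower}, we obtain
$$ 2\,ht(\beta)\geq\limsup_{n\to\infty}\frac{\log|Y_n|}n
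-\log\big[\kappa(p^{-1/2}+2r)^2(1+2rq)\big]+28\eps\log r . $$
Let $\eps\to0$, then $r\to0$, and then $s\to0$.
\end{proof}

\section{The entropy inequality for differentiable
automorphisms}\label{S-smooth}

We first attach a linear part to a differentiable automorphism and relate it to
$K$-theory. We then show that the automorphism follows its linear part at high
frequencies, closely enough for Proposition~\ref{P-crit} to apply.

\begin{notation}
For $v\in\R^d$ let $\partial_v$ be the derivation on $A^1$ with
$\partial_vu_g=\langle v,g\rangle u_g$, and put $\partial_i=\partial_{e_i}$.
For an automorphism $\beta$ of class $C^2$ and $g\in\Z^d$, define self-adjoint
elements and real numbers by
$$ b_i(g)=\beta(u_g)^*\partial_i\beta(u_g),\qquad z_i(g)=E(b_i(g)),\qquad
(Lg)_i=\tau(z_i(g)). $$
By part (a) of the next lemma, $L$ extends to a linear map of $\R^d$. We call
it the {\it linear part} of $\beta$. The linear part of $\alpha_{S,\Theta}$ is
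$S$.
\end{notation}

Part (a) below is a variant of the decomposition of derivations in \cite{BEJ}.

\begin{lemma}\label{L-linear}
Let $\beta$ be of class $C^2$.
\begin{enumerate}
\item[(a)] $z_i(g)$ is additive in $g$, and $\|b_i(g)-z_i(g)\|=o(\|g\|)$ as
$g\to\infty$.
\item[(b)] $\partial_jz_i(g)=\partial_iz_j(g)$. If $v\in\R^d$ is orthogonal to
$\Gamma$, then $\sum_iv_iz_i(g)=\langle v,Lg\rangle1$.
\item[(c)] $L\Gamma=\Gamma$, and $L|_\Gamma$ is the map $f^*$ on $H^1(X;\Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We omit the index $i$. The formula $\theta_h(a)=\beta(u_h)^*a\beta(u_h)$
defines an action of $\Z^d$, and by the Leibniz rule $b$ is a cocycle:
$$ b(g+h)=\theta_h(b(g))+b(h)=\theta_g(b(h))+b(g). $$
Applying $E$ shows that $z$ is additive. Let $M$ be the average of the
$\theta_h$ over a cube. Averaging the displayed identity over $h$ shows that
$b(g)-Mb(g)$ is bounded in $g$. As the cube grows, $M$ converges pointwise to
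$\beta E\beta^{-1}=E$. Given $\eps>0$, we can therefore choose the cube so that
the cocycle $Mb-z$ has norm at most $\eps$ on the standard basis. Then
$\|Mb(g)-z(g)\|\leq\eps\|g\|_1$ for all $g$, which proves (a).

(b) We have $\partial_jb_i(g)-\partial_ib_j(g)=[b_i(g),b_j(g)]$. Applying $E$
gives the first assertion. If $v\perp\Gamma$ then $\partial_v$ vanishes on the
centre, so $\partial_j\sum_iv_iz_i(g)=\partial_vz_j(g)=0$ for all $j$. The sum
is therefore a scalar, and applying $\tau$ gives its value.

(c) For $g\in\Gamma$ we have $\beta(u_g)=u_{f^*g}e^{ia}$ for a real $C^2$
function $a$ on $X$. Since $\tau(\partial_ja)=0$, we get $Lg=f^*g$.
\end{proof}

\begin{proposition}\label{P-K}
Let $\beta$ be of class $C^2$ with linear part $L$. Then $L$ is invertible, the
linear part of $\beta^n$ is $L^n$ for $n\geq1$, and $\log\spr(\beta_*)=h(L)$.
\end{proposition}

\begin{proof}
For $I=\{i_1<\dots<i_k\}\subseteq\{1,\dots,d\}$ consider the cyclic cocycle
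$$ \phi_I(a_0,\dots,a_k)=\sum_\pi\sgn(\pi)\,
\tau(a_0\,\partial_{i_{\pi(1)}}a_1\cdots\partial_{i_{\pi(k)}}a_k) $$
on $A^1$, and let $\ch_I$ be its pairing with $K$-theory. Both $A^1$ and
$A^\infty$ have the same $K$-theory as $A$. By Elliott's computation of the
Chern character \cite{Ell1} (see also \cite[Sect.\ 5.7]{PS}), the $\ch_I$ form
a basis of ${\rm Hom}(K_*(A),\C)$. We claim that
\begin{equation}\label{E-tri}
\ch_I\circ\beta_*-\sum_{|J|=k}\det(L_{IJ})\,\ch_J\in
{\rm span}\{\ch_J:|J|\leq k-2\},
\end{equation}
where $L_{IJ}$ is the submatrix with rows $I$ and columns $J$. Granting this,
$\beta_*$ is block triangular with the exterior powers of $L$ as its diagonal
blocks. This gives the first and third assertions, and the case $k=1$ gives the
second.

Since $\|\partial_i\beta(u_g)\|=O(\|g\|)$, the form $\phi_I\circ\beta$ is a
continuous cyclic cocycle on $A^\infty$. Its average $\phi$ under $\gamma$ has
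the same pairing with $K$-theory, namely $\ch_I\circ\beta_*$.

A continuous $\gamma$-invariant cochain has the form
$$ (u_{g_0},\dots,u_{g_k})\mapsto c(g_0,\dots,g_k)\,
\tau(u_{g_0}\cdots u_{g_k}), $$
where $c$ is an arbitrary function of polynomial growth on the set
$\sum g_j=0$. The Hochschild coboundary, the cyclic permutation and the
periodicity operator $\mathbf{S}$ act on $c$ by formulas which do not involve
$\Theta$, and the function $c$ belonging to $\phi_J$ does not involve $\Theta$
either. For $\Theta=0$, Connes \cite[Part II, Thm.\ 46]{Con2} shows that a
continuous cyclic $k$-cocycle is cohomologous to a sum of terms
$\mathbf{S}^jC_j$, $j\geq0$, where $C_j$ is a closed current of dimension
$k-2j$. We can average this decomposition, and the invariant currents are the
linear combinations of the $\phi_J$. Hence, for every $\Theta$,
$$ \phi=\sum_{|J|=k}t_J\phi_J+\sum_{j\geq1}\sum_{|J|=k-2j}t_J\mathbf{S}^j\phi_J
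+(\text{a cyclic coboundary}). $$

Let $J=\{j_1<\dots<j_k\}$ and $m\geq1$, and put $v_l=u_{j_l}^m$. We evaluate
both sides on the $\gamma$-invariant Hochschild cycle
$$ \frac1{m^kk!}\sum_\pi\sgn(\pi)\,(v_{\pi(1)}\cdots v_{\pi(k)})^*\otimes
v_{\pi(1)}\otimes\dots\otimes v_{\pi(k)} . $$
The image of a cyclic cocycle under $\mathbf{S}$ is a Hochschild coboundary, so
the right side gives $t_J$. On the left we may replace $\phi$ by
$\phi_I\circ\beta$. By Lemma~\ref{L-linear}(a) we have
$\partial_i\beta(u_j^m)=m\beta(u_j^m)(z_i(e_j)+o(1))$, where $z_i(e_j)$ is
central. Letting $m\to\infty$, we find that
$$ t_J=\tau\big(\det(z_i(e_j))_{i\in I,\,j\in J}\big). $$

Expand each column in its Fourier series, using Fej\'er means. By
Lemma~\ref{L-linear}(b), the coefficient of $(z_i(e_j))_{1\leq i\leq d}$ at a
frequency $g\neq0$ is a multiple of the vector $g$. A term of the expanded
determinant contributes to the trace only if its frequencies add up to zero. If
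they are not all zero then the non-zero ones are linearly dependent, and the
term vanishes. Thus $t_J=\det(L_{IJ})$, proving \eqref{E-tri}.
\end{proof}

\begin{notation}\label{N-V}
Put $V=\R^d/\R\Gamma$ and $\Lambda=\Z^d/\Gamma$. The dual of $V$ is
$\Gamma^\perp\subseteq\R^d$. The natural map $\Lambda\to V$ has finite kernel
and its image is a lattice. We use the same letter for an element of $\Z^d$ and
for its images in $\Lambda$ and $V$.

An invertible real matrix $L$ with $L\Gamma=\Gamma$ acts on $V$. Let
$V=V_+\oplus V_0$ be the decomposition according to eigenvalues of modulus
greater than one and at most one, with components $v=v_++v_0$. Put
$\Delta=|\det(L|_{V_+})|$, so that $h(L)=h(L|_\Gamma)+\log\Delta$. Fix a norm
on $V$ with $|v|=\max(|v_+|,|v_0|)$.
\end{notation}

\begin{lemma}\label{L-prop}
Let $\beta$ be of class $C^{3d+2}$ with linear part $L$. There is a constant
$C$ such that, for all $x\in X$ and $R\geq1$,
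$$ \sum_{\substack{g,h\in\Lambda\\|h-Lg|>|g|\geq R}}
|\tau_x(u_h^*\beta(u_g))|\leq CR^{-1/2}. $$
\end{lemma}

\begin{proof}
The summand depends only on the classes of $g$ and $h$, because $\beta$
preserves the centre. Choose the representative of $g$ so that
$\|g\|_1\leq C_0(1+|g|)$, with $C_0$ a fixed constant. Put $M=|h-Lg|$. Then
$|g|+|h|=O(M)$ and $\|g\|_1\leq2C_0M$. There are $O(t^{2d})$ pairs with
$|g|+|h|\leq t$. It is therefore enough to show that, uniformly for large $M$,
\begin{equation}\label{E-decay}
|\tau_x(u_h^*\beta(u_g))|=O(M^{-2d-3/5}).
\end{equation}

Take $v\in\Gamma^\perp$ of dual norm one with $\langle v,h-Lg\rangle=M$, and
put $\eps=1/(8C_0)$. By Lemma~\ref{L-linear} there is a positive integer $q$,
independent of $v$, such that
\begin{equation}\label{E-eigen}
\|\partial_v\beta(u_k)-\langle v,Lk\rangle\beta(u_k)\|\leq\eps q
\qquad(k=\pm qe_1,\dots,\pm qe_d).
\end{equation}
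Write $g=k_0+k_1+\dots+k_m$, where $\|k_0\|_\infty<q$, the other $k_i$ are of
the form $\pm qe_j$, and $mq\leq\|g\|_1$.

All the $k_i$ lie in a fixed finite set. For $k$ in this set write
$\beta(u_k)=\sum_{l\in\Z^d}a_k(l)u_l$. Then
$\sum_l|a_k(l)|^2\|l\|^{6d+4}<\infty$. With $y=M^{-4/5}$, the Cauchy-Schwarz
inequality gives
\begin{equation}\label{E-tail}
\sum_l|a_k(l)|\,\|l\|^2<\infty,\qquad
\sum_{\|l\|>1/y}|a_k(l)|=O(y^{5d/2+2})=O(M^{-2d-8/5}).
\end{equation}
For real $s$ put
$$ w_k(s)=\sum_{\|l\|\leq1/y}a_k(l)e^{s\langle v,l-Lk\rangle}u_l,\qquad
w(s)=w_{k_0}(s)\cdots w_{k_m}(s). $$
At $s=y$ the exponents are uniformly bounded, so Taylor's formula and
\eqref{E-tail} yield
$$ w_k(y)=\beta(u_k)+y\big(\partial_v\beta(u_k)
-\langle v,Lk\rangle\beta(u_k)\big)+O(y^2). $$
For large $M$ it follows, using \eqref{E-eigen}, that $\|w_{k_0}(y)\|\leq2$ and
$\|w_{k_i}(y)\|\leq e^{2\eps qy}$ for $i\geq1$. Hence
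$\|w(y)\|\leq2e^{yM/2}$.

The $l$th Fourier coefficient of $w(y)$ is $e^{y\langle v,l-Lg\rangle}$ times
that of $w(0)$. Only frequencies $l\in h+\Gamma$ contribute to
$\tau_x(u_h^*\,\cdot\,)$, and for these the factor is $e^{yM}$. Therefore
$$ |\tau_x(u_h^*w(0))|\leq2e^{-yM/2}=2\exp(-M^{1/5}/2). $$
Finally, $m=O(M)$, so by \eqref{E-tail} the element $w(0)$ is within
$O(M^{-2d-3/5})$ of $\beta(u_{k_0}\cdots u_{k_m})\in\T\beta(u_g)$. This proves
\eqref{E-decay}.
\end{proof}

\begin{lemma}\label{L-digits}
Let $L$ be as in Notation~\ref{N-V}, with $V_+\neq0$. There is a $c>0$ such
that for each sufficiently large $N$ there is an integer $p\geq c\Delta^N$ with
the following property. For every sufficiently large $R$ there is a set
$F\subseteq\Z^d$ with $|F|=p$ such that, with $D=F-F$ and $T=L^N$, each
non-zero $e\in D-D$ satisfies
\begin{equation}\label{E-digits}
|e_+|\geq R/2,\qquad|T^{-1}e_+|\leq R/8,\qquad|e_0|\leq R/2 .
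\end{equation}
\end{lemma}

\begin{proof}
Fix a lattice $G\subseteq V_+$ whose non-zero vectors have norm at least one,
and put $F_0=\{a\in G:|T^{-1}a|\leq1/40\}$. These are the lattice points in a
symmetric convex body whose volume is proportional to $\Delta^N$ and whose
inradius tends to infinity with $N$. So $p=|F_0|\geq c\Delta^N$ for large $N$,
with $c$ independent of $N$.

Fix $N$. Define a homomorphism $\iota_R:G\to\Z^d$ by sending each vector $a$ in
a fixed basis of $G$ to a point whose image in $V$ is as close as possible to
$Ra$. On the finite set $F_0-F_0+F_0-F_0$ we then have $\iota_R(a)=Ra+O(1)$ in
$V$ as $R\to\infty$. The non-zero elements of this set lie in $V_+$ and satisfy
$|a|\geq1$ and $|T^{-1}a|\leq1/10$. Hence $F=\iota_R(F_0)$ works for large $R$.
\end{proof}

We always take $N$ so large that $T=L^N$ also satisfies
\begin{equation}\label{E-N}
\lambda:=\|T^{-1}|_{V_+}\|^{-1}\geq8,\qquad\|T|_{V_0}\|\leq\lambda/8 .
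\end{equation}

\begin{lemma}\label{L-Bessel}
Let $\beta$ be of class $C^{3d+2}$ with linear part $L$, suppose that
$V_+\neq0$, and fix $N$ as above. If $R$ is large enough, then the set $F$ from
Lemma~\ref{L-digits} satisfies condition (ii) of Proposition~\ref{P-crit} for
the automorphism $\beta^N$, with $\Psi={\rm id}$ and $\kappa=2$.
\end{lemma}

\begin{proof}
Put $\eta=\beta^N$. Its linear part is $T$ by Proposition~\ref{P-K}. Let
$W_\bg=u_{g_0}\eta(u_{g_1})\cdots\eta^{n-1}(u_{g_{n-1}})$, and let $G_n$ be the
supremum over $y\in X$ of the operator norm of the Gram matrix
$[\tau_y(W_\bg W_\bh^*)]_{\bg,\bh\in D^n}$. We put $G_0=1$, and must show that
$G_n\leq2^n$.

For $j\geq1$ consider the truncated cone
$$ \mathcal{C}_j=\{k\in\Lambda:|k_0|\leq|k_+|,\ |k_+|\geq2^{j-2}R\}. $$
By \eqref{E-digits}, the non-zero elements of $D-D$ lie in $\mathcal{C}_1$.
Moreover,
\begin{equation}\label{E-cone}
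k\in\mathcal{C}_j,\quad e\in D-D,\quad|l-e-Tk|\leq|k|
\quad\Longrightarrow\quad l\in\mathcal{C}_{j+1}.
\end{equation}
Indeed $|k|=|k_+|\geq R/2$, so \eqref{E-digits} and \eqref{E-N} give
\begin{align*}
|l_+|&\geq\lambda(|k|-R/8)-|k|\geq\tfrac58\lambda|k|,\\
|l_0|&\leq\tfrac18\lambda|k|+R/2+|k|\leq\tfrac38\lambda|k| .
\end{align*}

Fix $x\in X$ and put $x_n=f^{-Nn}(x)$ and $H_n=L^2(A,\tau_{x_n})$. Then $\eta$
induces a unitary $H_n\to H_{n+1}$. Choose representatives for $\Lambda$, with
$0$ representing $0$. The $u_l$ with $l\in\Lambda$ form an orthonormal basis of
each $H_n$. Let $\mathcal{M}_n$ be the space of $D^n\times D^n$ matrices with
entries in $H_n$. Write $b\in\mathcal{M}_n$ as $\sum_l\hat b(l)\otimes u_l$
with scalar matrices $\hat b(l)$, and put
$$ \|b\|_\infty=\sup_l\|\hat b(l)\|,\qquad\|b\|_1=\sum_l\|\hat b(l)\|. $$
Define $\Phi:\mathcal{M}_n\to\mathcal{M}_{n+1}$ by
$$ (\Phi b)_{(g,\bg),(h,\bh)}=u_g\,\eta(b_{\bg,\bh})\,u_h^* . $$
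Then $\Phi^n1=[W_\bg W_\bh^*]$, and the coefficient of $\Phi^n1$ at $l=0$ is
the Gram matrix at $x_n$.

For $b=B\otimes u_k\in\mathcal{M}_n$, the $l$th coefficient of $\Phi^ib$ is
$$ \big[\tau_{x_{n+i}}(u_l^*W_\bg\,\eta^i(u_k)W_\bh^*)\big]_{\bg,\bh\in D^i}
\otimes B . $$
The entries of the first factor are $\langle UW_\bg,W_\bh\rangle$ for a unitary
operator $U$ on $H_{n+i}$, so its norm is at most $G_i$. Summing over $k$, we
obtain for every $b$
\begin{equation}\label{E-disp}
\|\Phi^ib\|_\infty\leq G_i\|b\|_1 .
\end{equation}

Write $\Phi1=I+a_1$, where $I$ is the identity matrix in $\mathcal{M}_1$. The
frequencies of $a_1$ lie in $\mathcal{C}_1$. Recursively write
$\Phi a_j=a_{j+1}+b_{j+1}$, where $a_{j+1}$ is the part with frequencies in
$\mathcal{C}_{j+1}$. For $g,h\in D$, the $(g,h)$ block of the $l$th coefficient
of $\Phi a_j$ has norm at most
$$ \|a_j\|_\infty\sum_{k\in\mathcal{C}_j}
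|\tau_{x_{j+1}}(u_{l-g+h}^*\,\eta(u_k))| . $$
Sum this over $g,h\in D$ and $l\notin\mathcal{C}_{j+1}$. By \eqref{E-cone} and
Lemma~\ref{L-prop} applied to $\eta$, we get
\begin{equation}\label{E-leak}
\|b_{j+1}\|_1\leq\eps_j\|a_j\|_\infty,\qquad
\eps_j=Cp^4(2^{j-2}R)^{-1/2}.
\end{equation}
Neither $C$ nor $p$ depends on $R$ or $x$, so we can take $R$ large enough that
$\sum_j\eps_j\leq\frac12$.

We now prove by induction on $n\geq1$ that $G_n\leq2^n$ and that
$\|a_n\|_\infty\leq2^{n+1}$ for every $x$. By construction,
$$ \Phi^n1-a_n=\Phi^{n-1}I+\sum_{j=1}^{n-1}\Phi^{n-1-j}b_{j+1}. $$
So \eqref{E-disp}, \eqref{E-leak} and the inductive hypothesis give
$$ \|\Phi^n1-a_n\|_\infty\leq2^{n-1}+\sum_{j=1}^{n-1}2^{n-1-j}\eps_j2^{j+1}
\leq2^n . $$
Since $\hat a_n(0)=0$ and $x$ is arbitrary, it follows that $G_n\leq2^n$. Then
$\|\Phi^n1\|_\infty\leq2^n$ by \eqref{E-disp}, and so
$\|a_n\|_\infty\leq2^{n+1}$.
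\end{proof}

\begin{theorem}\label{T-main}
Let $\Theta$ be any real skew-symmetric $d\times d$ matrix, and let $\beta$ be
an automorphism of $A_\Theta$ of class $C^{3d+2}$. Then
$$ ht(\beta)\geq\tfrac12\log\spr(\beta_*). $$
\end{theorem}

\begin{proof}
Let $L$ be the linear part of $\beta$. If $V_+\neq0$, then
Proposition~\ref{P-crit} and Lemmas~\ref{L-digits} and \ref{L-Bessel} give
$$ 2N\,ht(\beta)\geq N\htop(f)+\log(c\Delta^N/2) $$
for all large $N$. Hence $2\,ht(\beta)\geq\htop(f)+\log\Delta$. If $V_+=0$,
the same inequality follows from Proposition~\ref{P-crit} with $F=\{0\}$.

The theorem of Misiurewicz and Przytycki \cite{MP} states that
$\htop(f)\geq h(f^*)$ for every continuous map $f$ of a torus, where $f^*$ is
the induced map on $H^1$. By Lemma~\ref{L-linear}(c) and
Proposition~\ref{P-K}, we conclude that
$$ 2\,ht(\beta)\geq h(L|_\Gamma)+\log\Delta=h(L)=\log\spr(\beta_*). $$
\end{proof}

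We include the following example only to show that the constant is optimal. For
$d=2$ we write $A_\theta$ and $\alpha_{S,\theta}$, where $\theta=\theta_{12}$.

\begin{proposition}
If $\theta$ is badly approximable and $S\in SL(2,\Z)$ is hyperbolic, then
equality holds in Theorem~\ref{T-main} for $\alpha_{S,\theta}$.
\end{proposition}

\begin{proof}
Let ${\rm dist}(m\theta,\Z)\geq c/|m|$ for all $m\neq0$. Identify $C^*(u_1)$
with $C(\R/\Z)$, so that $u_2\chi u_2^*=\chi(\cdot-\theta)$. Represent
$A_\theta$ on $\ell^2(\Z)$ by $\chi e_j=\chi(j\theta)e_j$ and $u_2e_j=e_{j+1}$.
Let $M>2/c$, and let $q>2M$ be the denominator of a convergent of $\theta$. Let
$\varphi:A_\theta\to M_q$ be the compression to $\ell^2\{0,\dots,q-1\}$.

Let $\chi$ be the tent function of height $1/M$ on $[-M/q,M/q]$. Its integral
is $1/q$ and its variation is $2/M$. The map $\psi(e_{jk})=u_2^j\chi u_2^{-k}$
is completely positive, and $\|\psi(1)-1\|\leq2/M$ by the Denjoy-Koksma
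inequality. For $|a|,|b|\leq q/M^2$ we have
$$ \psi\varphi(u_1^au_2^b)=\sum_{0\leq j<q,\ 0\leq j-b<q}
e^{2\pi iaj\theta}\chi(\cdot-j\theta)\,u_2^b . $$
On the support of $\chi(\cdot-j\theta)$, the scalar $e^{2\pi iaj\theta}$ is
within $2\pi/M$ of $u_1^a$. The $|b|$ omitted indices are consecutive, and the
corresponding tents have disjoint supports because $cM^2/q>2M/q$. So
$\|\psi\varphi(u_1^au_2^b)-u_1^au_2^b\|=O(1/M)$. This remains true after $\psi$
is made unital by multiplying on both sides by $\psi(1)^{-1/2}$.

Successive denominators have bounded ratios. Hence
$\rcp(\{u_g:\|g\|\leq R\},\delta)=O(R)$ for each $\delta>0$. For fixed $g$ we
have $\|S^jg\|=O(e^{nh(S)/2})$ when $|j|\leq n/2$. Since $\rcp$ is invariant
under automorphisms, it follows that $ht(\alpha_{S,\theta})\leq\frac12h(S)$.
\end{proof}

\section{Positive entropy for Dini continuous inner
perturbations}\label{S-Dini}

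We call $w\in A_\Theta$ {\it Dini continuous} if
$$ \int_0^1\sup_{\|t\|\leq s}\|\gamma_t(w)-w\|\,\frac{ds}s<\infty . $$
H\"older continuity with any positive exponent implies this. For inner
perturbations by such unitaries we construct an action of the unstable space,
which makes the perturbed automorphism resemble a quantum Anosov system in the
sense of \cite{ENTS}.

Let $\alpha=\alpha_{S,\Theta}$ and use Notation~\ref{N-V} with $L=S$. Let
$U\subseteq\Gamma^\perp$ be the annihilator of $V_0$. Its dual is $V_+$. The
transpose $S'$ of $S$ preserves $U$, and all of its eigenvalues there have
modulus greater than one.

\begin{lemma}\label{L-holo}
Let $w$ be a Dini continuous unitary and $\beta=\Ad w\circ\alpha$. There is a
norm continuous family of unitaries $(c_t)_{t\in U}$ with $c_0=1$ such that
$\tilde\gamma_t=\Ad c_t\circ\gamma_t$ is an action of $U$ and
$\tilde\gamma_t\beta=\beta\tilde\gamma_{S't}$.
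\end{lemma}

\begin{proof}
Put $t_n=(S')^{-n}t$ and consider the actions
$\gamma^{(n)}_t=\beta^{-n}\gamma_{t_n}\beta^n$ of $U$. From
$\gamma_s\alpha=\alpha\gamma_{S's}$ we get
$\gamma_s\beta=\Ad(\gamma_s(w)w^*)\circ\beta\gamma_{S's}$, and therefore
$$ \gamma^{(n)}_t=\Ad v_n(t)\circ\gamma^{(n-1)}_t,\qquad
v_n(t)=\beta^{-n}(\gamma_{t_n}(w)w^*). $$
Since $t_n\to0$ exponentially, the Dini condition shows that
$\sum_n\|v_n(t)-1\|$ converges locally uniformly. Put
$c_t=\lim_nv_n(t)\cdots v_1(t)$. Then $\tilde\gamma$ is the pointwise limit of
the actions $\gamma^{(n)}$, and so is an action. The commutation relation
follows from $\beta^{-1}\gamma_t^{(n)}\beta=\gamma_{S't}^{(n+1)}$.
\end{proof}

\begin{theorem}\label{T-Dini}
For every noncommutative toral automorphism $\alpha_{S,\Theta}$ and every Dini
continuous unitary $w\in A_\Theta$,
$$ ht(\Ad w\circ\alpha_{S,\Theta})\geq\tfrac12h(S). $$
\end{theorem}

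\begin{proof}
Put $\beta=\Ad w\circ\alpha$. It agrees with $\alpha$ on the centre, so
$f^*=S|_\Gamma$. As in the proof of Theorem~\ref{T-main}, it suffices to assume
that $V_+\neq0$ and to verify the hypothesis of Proposition~\ref{P-crit} for
$\beta^N$, with $N$ large, $p$ as in Lemma~\ref{L-digits}, and $\kappa=1$.

Let $\eps>0$. Choose a probability density $\chi$ on $U$ whose Fourier
transform has compact support. After dilating $\chi$ we may assume that
$\int\chi(t)\|c_t-1\|\,dt\leq\eps/2$. Let its Fourier transform be supported in
the ball of radius $\rho$ in $V_+$. The unital completely positive map
$\Psi=\int\chi(t)\Ad c_t\,dt$ satisfies $\|\Psi-{\rm id}\|\leq\eps$, and
$$ \Psi(u_g)=\int_U\chi(t)e^{-i\langle t,g\rangle}\tilde\gamma_t(u_g)\,dt . $$
Hence the Arveson spectrum of $\Psi(u_g)$ for $\tilde\gamma$ lies within $\rho$
of $g_+$. Take $F$ from Lemma~\ref{L-digits} with $R\geq48\rho$.

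By Lemma~\ref{L-holo}, $\beta^N$ transforms spectra by $T=S^N$. So each point
in the spectrum of $W_\bg$ has the form $\sum_{j<n}T^jy_j$ with
$|y_j-(g_j)_+|\leq\rho$. Suppose that $g_{n-1}\neq h_{n-1}$. By
\eqref{E-digits}, the difference of a point in the spectrum of $W_\bg$ and a
point in the spectrum of $W_\bh$ has the form $\sum_{j<n}T^js_j$ with
$|s_{n-1}|\geq R/3$ and $|T^{-1}s_j|\leq R/6$ for all $j$. For $v\in V_+$ with
$|v|\geq R/3$ we have $|Tv+s_j|\geq\lambda R/6\geq R/3$. Applying this
repeatedly, starting from $v=s_{n-1}$, shows that the difference is not zero.
Thus the two spectra are disjoint.

Each $\tau_x$ is $\tilde\gamma$-invariant because $U\subseteq\Gamma^\perp$. So
words with different last letters are orthogonal in $L^2(A,\tau_x)$. Since the
last factor of a word is a contraction, we obtain
$$ \Big\|\sum_{\bg\in D^n}a_\bg W_\bg\Big\|_{\tau_x}^2\leq\sum_{g\in D}
\Big\|\sum_{\bg\in D^{n-1}}a_{(\bg,g)}W_\bg\Big\|_{\tau_x}^2 $$
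for all scalars $a_\bg$. Condition (ii) with $\kappa=1$ follows by induction.
\end{proof}

\section{Zero Voiculescu-Brown entropy with prescribed action on
$K$-theory}\label{S-zero}

We now show that the regularity hypotheses cannot be dropped. We begin with a
commutative system, built by the suspension device from the $C^0$
counterexample to the classical entropy conjecture \cite{Pugh}. We then make it
simple by a Goodearl-type inductive limit \cite{Goo}.

\begin{lemma}\label{L-space}
Let $P\in GL(m,\Z)$. There are a compact connected finite-dimensional metric
space $Y$, with $K^0(Y)=\Z$ and $K^1(Y)=\Z^m$, and a homeomorphism $\sigma$ of
$Y$ which induces $P$ on $K^1(Y)$ and has a fixed point, dense periodic points,
and zero entropy.
\end{lemma}

\begin{proof}
Let $H$ be a handlebody of genus $m$. By sliding, flipping and permuting
handles, we realize $P$ on $K^1(H)=H^1(H;\Z)$ by a homeomorphism $s$. After an
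isotopy, $s$ fixes an interior point $*$. Let $Y_0$ be the one-point
compactification of $(H\setminus\{*\})\times\R$, with $\sigma(a,t)=(sa,t+1)$.
Every orbit tends to $\infty$ in both directions.

Choose a dense sequence $(y_i)_{i\geq1}$ in $Y_0\setminus\{\infty\}$ and
integers $N_i\geq1$ such that $\sigma^{\pm N_i}y_i$ are within $1/i$ of
$\infty$. Put
$$ Y_1=(Y_0\times\{0\})\cup
\{(\sigma^jy_i,1/i):i\geq1,\ -N_i\leq j<N_i\}. $$
Closing up each added orbit segment into a cycle extends $\sigma$ to a
homeomorphism of the compact space $Y_1$ with dense periodic points.

Form $Y$ from two copies of the cone over $Y_1$ by identifying only the two
copies of $Y_0$ in their bases. Let $\sigma$ act on each level of each cone.
The cones are contractible, so the Mayer-Vietoris sequence and the suspension
isomorphism give equivariant isomorphisms
$\tilde K^i(Y)\cong\tilde K^{i+1}(Y_0)\cong\tilde K^i(H)$. The vertices are
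fixed and the periodic points are dense. Each orbit is periodic or converges to
a fixed point. Thus every ergodic measure is carried by a periodic orbit, and
the entropy is zero by the variational principle.
\end{proof}

\begin{theorem}\label{T-zero}
Let $A_\Theta$ be simple, and let $P$ be any automorphism of
$K_1(A_\Theta)\cong\Z^{2^{d-1}}$. There is an automorphism $\beta$ of
$A_\Theta$ with $ht(\beta)=0$ which induces the identity on $K_0$ and $P$ on
$K_1$. It can be chosen so that no non-zero power is inner on
$\pi_\tau(A_\Theta)''$.
\end{theorem}

\begin{proof}
Take $(Y,\sigma)$ from Lemma~\ref{L-space}, a fixed point $y_0$, and finite
invariant $1/n$-dense sets $O_n\subseteq Y$. By \cite{Phi}, $A_\Theta$ is an AT
algebra of real rank zero with a unique tracial state. So there is a simple
infinite-dimensional unital AF algebra $Q=\overline{\bigcup Q_n}$ with a unique
tracial state and the same scaled ordered $K_0$-group. After telescoping, we
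may assume that all multiplicities of the unital inclusion
$Q_n\subseteq Q_{n+1}$ are at least $2^n(1+|O_n|)$.

Order the simple summands of each $Q_n$. Let $B_n$ consist of those
$a\in C(Y,Q_n)$ whose components other than the first component $a_1$ are
constant. We define an embedding $\iota_n:B_n\to B_{n+1}$ as follows. Write
$a(y_0)\in Q_n$ as a block diagonal element of $Q_{n+1}$. Its first summand
contains many copies of $a_1(y_0)$. To obtain $\iota_n(a)(y)$, replace one of
these by $a_1(y)$ and $|O_n|$ others by the $a_1(o)$ with $o\in O_n$. On
constant functions, $\iota_n$ is the given inclusion. Let $B\supseteq Q$ be the
inductive limit.

We claim that $B\cong A_\Theta$. If $a\in B_n$ is non-zero on a non-empty open
set, then so are all of its images. Once $O_l$ meets this set, the image in
$B_{l+1}$ is non-zero at $y_0$. The image in $B_{l+2}$ is then non-zero in
every irreducible representation. Hence $B$ is simple.

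An element of $\iota_l(B_l)$ differs from its value at $y_0$ only in a corner
of trace at most $2^{-l}$. So a tracial state on $B$ is determined by its
restriction to $Q$, and $B$ has exactly one. Also $K_0(B)=K_0(Q)$ and
$K_1(B)=K^1(Y)$.

Both $B$ and $A_\Theta$ are separable, simple, unital and infinite-dimensional,
have finite nuclear dimension, and satisfy the UCT. For such algebras, every
isomorphism of $K$-groups and trace spaces which respects the unit and the
pairing is induced by an isomorphism of the algebras (see \cite{CGSTW} and the
references there). This proves the claim, with the given identification of the
$K_1$-groups.

Choose a permutation unitary $z_n\in Q_{n+1}\cap Q_n'$ which fixes the block
$a_1(y)$ and permutes the blocks indexed by $O_n$ in such a way that
$$ \iota_n(a\circ\sigma)=z_n(\iota_n(a)\circ\sigma)z_n^* . $$
We let $z_n$ shift cyclically the unaltered copies of each summand of $Q_n$ in
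each summand of $Q_{n+1}$. Put $w_n=z_1\cdots z_{n-1}\in Q_n$ and
$\beta_n(a)=w_n(a\circ\sigma)w_n^*$. Then $\beta_{n+1}\iota_n=\iota_n\beta_n$,
so the $\beta_n$ define an automorphism $\beta$ of $B$ with the required action
on $K$-theory. Each $\beta_n$ is a restriction of the automorphism
$\Ad w_n\otimes\sigma^*$ of $Q_n\otimes C(Y)$, which has zero entropy. Since
$\bigcup B_n$ is dense, $ht(\beta)=0$.

Finally, let $v_n\in Q_{n+1}$ be the unitary which is $e^{ij}$ on the $j$th
block of each cycle of unaltered copies, and $1$ on the other blocks. It
commutes with $\iota_n(B_n)$, so $(v_n)$ is a central sequence. With a suitable
orientation of the cycles, $\beta(v_n)=z_nv_nz_n^*$ agrees with $e^iv_n$ off a
projection of trace at most $2^{1-n}$. If $\beta^k$ is inner on the weak
closure, then $\|\beta^k(v_n)-v_n\|_\tau\to0$. This forces $e^{ik}=1$, and so
$k=0$.
\end{proof}

Thus \eqref{E-main} fails for some automorphism of every simple $A_\Theta$.
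Using the classification of automorphisms, we can also show that
Theorem~\ref{T-Dini} fails for general unitaries.

\begin{theorem}
Let $\theta$ be irrational and let $S\in SL(2,\Z)$ be hyperbolic. Then there is
a unitary $w\in A_\theta$ with $ht(\Ad w\circ\alpha_{S,\theta})=0$.
\end{theorem}

\begin{proof}
Every automorphism of $A_\theta$ is trivial on $K_0$, since the trace is
injective on $K_0$. We use three known results about these automorphisms.
\begin{enumerate}
\item If no non-zero power of an automorphism is inner on
$\pi_\tau(A_\theta)''$, then it has the Rokhlin property. Indeed, it has the
tracial Rokhlin property by \cite[Sect.\ 2]{OP}. Being trivial on $K_0$, it
then has the tracial cyclic Rokhlin property by \cite{Lin1}, and
\cite[Thm.\ 4.7]{Mat} applies.
\item Two automorphisms $\phi,\psi$ with the same action on $K$-theory are
asymptotically unitarily equivalent if, for $j=1,2$, there is a piecewise
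smooth unitary path $v$ from $\phi(u_j)$ to $\psi(u_j)$ with
$\int\tau(v'v^*)=0$. This is the criterion of \cite{KK,Lin2} in terms of $KK$
and the rotation map, because the $K$-groups are free and $[u_1],[u_2]$ is a
basis of $K_1$.
\item If $\phi$ and $\psi$ have the Rokhlin property and are asymptotically
unitarily equivalent, then $\Ad w\circ\psi$ is conjugate to $\phi$ for some
unitary $w\in A_\theta$ \cite[Thm.\ 4.9]{Mat}.
\end{enumerate}

Put $\alpha=\alpha_{S,\theta}$ and take $\beta$ from Theorem~\ref{T-zero} with
$\beta_*=\alpha_*$. As $A_\theta$ has stable rank one, there are piecewise
smooth unitary paths from $\beta(u_j)$ to $\alpha(u_j)$. Continue them by
$s\mapsto e^{ist_j}\alpha(u_j)$, $0\leq s\leq1$, choosing $t_j\in\R$ so that
the integrals in (2) vanish. Then $\beta$ is asymptotically unitarily
equivalent to $\alpha\gamma_t$. We have
$\alpha\gamma_t=\gamma_r\alpha\gamma_{-r}$ for $r=(S'-1)^{-1}t$. After
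conjugating $\beta$, we may therefore assume that it is asymptotically
unitarily equivalent to $\alpha$.

The matrix $S$ has no finite orbits in $\Z^2\setminus\{0\}$, so every non-zero
power of $\alpha$ is ergodic on $\pi_\tau(A_\theta)''$. Such a power is not
inner there, since it would fix its implementing unitary. By (1), both $\alpha$
and $\beta$ have the Rokhlin property. By (3), some $\Ad w\circ\alpha$ is
conjugate to $\beta$ and hence has zero entropy.
\end{proof}

\end{document}
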